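# Binding in non-relativistic QED: dynamical nuclei, rough cutoffs and dipole-bound anions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieb and Loss proved that fixed nuclei of total charge $Z$ bind $N<Z+1$ electrons coupled to the quantized radiation field, for all couplings and smooth ultraviolet cutoffs. We extend this in three directions, again for all couplings and without infrared cutoff. First, the ultraviolet cutoff needs no regularity. Second, binding persists at $N=Z+1$ if the neutral molecule has a dipole moment above a threshold that is strictly smaller than the Fermi–Teller value. Third, for atoms and ions with $N<Z+1$ the nucleus may be a quantum particle of any mass. In that case a ground state exists at every total momentum that minimizes the energy, with spin and Fermi statistics included.

## 1. Model and results

### 1.1 The model

Let $\mathcal F$ be the bosonic Fock space over $\mathfrak h=L^2(\mathbb R^3\times\{1,2\})$. We suppress the polarization index $\lambda$, and $\int dk$ includes the sum over it. Put
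$$a(u)=\int\overline{u(k)}a(k)\,dk,\quad \phi(u)=a(u)+a^*(u),\quad \omega(k)=|k|,$$
and $H_f=d\Gamma(\omega)$, $P_f=d\Gamma(k)$, $\mathcal N=d\Gamma(1)$.

Fix $\alpha>0$, $g\in\mathbb R$, and a **bounded, measurable**, real, radial function $\chi$ vanishing for $|k|>\Lambda$. We may take $\Lambda\ge1$. With any measurable real polarization vectors $\varepsilon_\lambda(k)$, set
$$h_x(k)=\frac{\sqrt\alpha}{2\pi}\frac{\chi(k)}{|k|^{1/2}}\varepsilon_\lambda(k)e^{-ik\cdot x},\quad b_x=\operatorname{curl}_xh_x,\quad A(x)=\phi(h_x),\quad B(x)=\phi(b_x).$$
For a finite set of particles with momenta $p_j=-i\nabla_{x_j}$, let
$$T=\sum_j\big(c_jv_j^2+S_j\cdot B(x_j)\big)+H_f,\qquad v_j=p_j+q_jA(x_j).$$
Electrons are spin-$\frac12$ fermions with $c_j=q_j=1$ and $S_j=\frac g2\boldsymbol\sigma_j$. All Hamiltonians are defined by their closed quadratic forms.

For $n$ free electrons, $H^0(n)=T+\alpha\sum_{i<j}|x_i-x_j|^{-1}$. We consider two models $H(N)$ with $N$ electrons.

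* **Fixed nuclei.** Here $H(N)=H^0(N)-\alpha\sum_{j,l}Z_l|x_j-R_l|^{-1}$, with $Z_l>0$ and $Z=\sum_l Z_l$.
* **One dynamical nucleus.** The operator $T$ contains a further particle $j=0$, with any $c_0>0$, with $q_0=-Z<0$, and with any triple $S_0$ of Hermitian spin matrices. Then
$$H(N)=T+\alpha\sum_{1\le i<j}|x_i-x_j|^{-1}-\alpha Z\sum_{j\ge1}|x_j-x_0|^{-1}.$$

Let $E(N)$ and $E^0(n)$ be the bottoms of the spectra. The *binding condition* is
$$E(N)<\Sigma(N):=\min_{0\le M<N}\big[E(M)+E^0(N-M)\big].\tag{1.1}$$

With a dynamical nucleus, $H(N)$ commutes with $P_{\rm tot}=\sum p_j+P_f$. Pass to the coordinates $x_j-x_0$, conjugate by $e^{ix_0\cdot P_f}$, and Fourier transform in $x_0$. This gives $H(N)\cong\int^\oplus H_P\,dP$ on $L^2(\mathbb R^3)\otimes\mathcal K$. The fiber $H_P$ is obtained by setting $x_0=0$ and $p_0=P-\sum_{j\ge1}p_j-P_f$. Write $\mathcal E(P)=\inf\operatorname{spec}H_P$.

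### 1.2 Previous results

**Fixed nuclei.** Bach, Fröhlich and Sigal [2] obtained ground states at small coupling. Griesemer, Lieb and Loss [9] showed that (1.1) implies the existence of a ground state at any coupling. After work of Barbaroux, Chen and Vugalter [3] covering two electrons, Lieb and Loss [14] proved (1.1) in Zhislin's range $N<Z+1$, for all couplings. They assume that $\chi$ is smooth, and they explain that their method fails for a sharp cutoff. To my knowledge this is still the best many-electron binding theorem at arbitrary coupling. For one electron, Könenberg and Matte [12] proved that the field enhances binding.

**Dynamical nucleus.** Amour, Grébert and Guillot [1] obtained ground states of $H_P$ at small coupling, with an infrared regularization for ions. At arbitrary coupling, Loss, Miyao and Spohn [15] obtained ground states for small $P$ under three hypotheses:

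1. a binding condition, which for electrons with spin they verify for a sufficiently heavy nucleus;
2. the energy inequality $\mathcal E(0)\le\mathcal E(P)$, also for small photon masses, which they prove only without spin and Fermi statistics;
3. neutrality, or else an infrared cutoff.

Hasler and Siebert [11] treated a single charge at $P=0$ without infrared cutoff, assuming the energy inequality.

### 1.3 New results

Let $D_c$ be the largest $D$ such that
$$\int|\nabla f|^2\ge D\int x_3|x|^{-3}f^2\qquad\text{for all real }f\in C_c^\infty(\mathbb R^3\setminus\{0\}).$$
Numerically $D_c\approx1.279$, and $D_c/\alpha$ is the Fermi–Teller critical dipole moment [6], about 1.625 debye.

**Theorem A (fixed nuclei).** *Let $\alpha,g,\chi$ be as above.*

*(i) If $1\le N<Z+1$, then (1.1) holds and $H(N)$ has a ground state.*

*(ii) There is $\kappa=\kappa(\alpha,g,\chi)\in(0,1]$, with $\kappa<1$ unless $\chi=0$ a.e., with the following property. Let $N=Z+1$. Suppose that some normalized ground state $\Psi_0$ of the neutral molecule $H(Z)$ has a dipole moment*
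$$d=\sum_lZ_lR_l-\sum_j\langle\Psi_0,x_j\Psi_0\rangle\qquad\text{with}\qquad\alpha|d|>\kappa D_c.$$
*Then (1.1) holds and $H(N)$ has a ground state.*

**Theorem B (dynamical nucleus).** *Let $\alpha,g,\chi$ be as above, let the nuclear mass be arbitrary, and let $0\le N<Z+1$. If $N\ge1$, then (1.1) holds. The function $\mathcal E$ attains its minimum $E(N)$, and $H_{P_*}$ has a ground state at every minimizer $P_*$.*

Theorem B assumes none of hypotheses 1–3. It covers ions and, for $N=0$, a single charge with spin. It does not assert that $P_*=0$. For charged systems a restriction on $P$ is to be expected, because of the non-existence results of Hasler and Herbst [10] where $\nabla\mathcal E(P)\neq0$.

Some extra hypothesis is also to be expected at $N=Z+1$. For $\chi=0$, Liang's preprint [13] shows that $\mathrm{He}^-$ does not bind. I do not claim that $\kappa$ is optimal.

The main new tool is Theorem 5. Instead of localizing photons in space, it assigns finitely many photon modes to one cluster and all remaining modes to the other, and then averages over translations. The resulting error can be made $O(R^{-9/4}\log^7R)$ at distance $R$, which is smaller than the dipole potential.

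## 2. Approximate minimizers

In Sections 2 and 3, a *system* is one of the Hamiltonians above, possibly with an additional potential bounded by 1, and with Dirichlet conditions on an open set $\Omega$ of configurations. The potential and $\Omega$ are invariant under the group $\mathfrak S$ of electron permutations. We write $H$ for the Hamiltonian, $\mathcal H$ for its Hilbert space, and
$$E=\inf\operatorname{spec}H,\qquad K_s=H-E+s.$$

A *state* is a unit vector of finite energy in $\mathcal H\otimes\mathcal A$. Here $\mathcal A$ is any separable auxiliary Hilbert space, on which all operators act trivially. The variational principle holds for such states. An *$\epsilon$-minimizer* is a state in the range of $1(H\le E+\epsilon)$.

Constants $C$ may depend on $\alpha$, $\chi$, the particles and nuclei, and a fixed upper bound for the energies considered. They do not otherwise depend on $\Omega$, the additional potential, or the scales introduced below.

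We use the standard bounds
$$\|a(u)\psi\|\le\|\omega^{-1/2}u\|\,\|H_f^{1/2}\psi\|,\qquad\|a(u)\psi\|\le\|u\|\,\|\mathcal N^{1/2}\psi\|,$$
$$\|\phi(u)\psi\|\le2\|a(u)\psi\|+\|u\|\,\|\psi\|.$$
In the first two, $H_f$ and $\mathcal N$ may be restricted to the support of $u$. Since Coulomb potentials are infinitesimally form bounded, it follows that
$$C^{-1}K_1\le\sum_jp_j^2+H_f+1\le CK_1,\qquad v_j^2\le CK_1.\tag{2.1}$$
We also use that $\operatorname{div}_xh_x=0$ and that the inner products $\langle h_x^i,h_{x'}^j\rangle$ are real.

**Lemma 1 (localization).** *For $n$ particles and $\ell>0$, there are $\mathfrak S$-invariant Lipschitz functions $W_z\ge0$, $z\in\mathbb R^{3n}$, that vanish outside $\bigcup_{\pi\in\mathfrak S}\prod_jB(z_{\pi j},\ell)$ and satisfy*
$$\int W_z^2\,dz=1,\qquad\int|\nabla W_z|^2dz\le n\pi^2\ell^{-2}.$$
*Consequently*
$$\int\langle W_z\psi,HW_z\psi\rangle\,dz\le\langle\psi,H\psi\rangle+C\ell^{-2}\|\psi\|^2.$$

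*Proof.* Let $\eta$ be the normalized Dirichlet ground state of the ball $B(0,\ell)$, and put
$$W_z(X)^2=|\mathfrak S|^{-1}\sum_{\pi\in\mathfrak S}\prod_j\eta(x_j-z_{\pi j})^2.$$
By Cauchy–Schwarz, $|\nabla W_z|^2\le|\mathfrak S|^{-1}\sum_\pi|\nabla\prod_j\eta(x_j-z_{\pi j})|^2$. Integrate in $z$. The last assertion follows from the IMS formula. ∎

This also gives the improvement $n^2\to n$ conjectured after Lemma 4.1 of [14].

Given a threshold $\tau$, call momenta $|k|\le\tau$ *soft* and the others *hard*. Superscripts $<$ and $>$ denote the corresponding parts, so that $\mathcal F=\mathcal F^>\otimes\mathcal F^<$. For a state $\psi$, define the state $\psi^\tau$ by regarding the soft factor as auxiliary and adjoining a new soft factor in its vacuum. This leaves the position density unchanged.

**Lemma 2 (removing soft photons).** *For $0<\tau\le1$,*
$$\langle H\rangle_{\psi^\tau}+\tfrac12\langle H_f^<\rangle_\psi\le\langle H\rangle_\psi+C\tau.$$

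*Proof.* With $v_j^>=p_j+q_j\phi(h^>_{x_j})$,
$$H=H'+H_f^<+\sum_j\Big[2c_jq_jv_j^>\cdot\phi(h^<_{x_j})+S_j\cdot\phi(b^<_{x_j})+c_jq_j^2\phi(h_{x_j}^<)^2\Big],$$
where $H'$ acts trivially on $\mathcal F^<$. Thus $\langle H\rangle_{\psi^\tau}\le\langle H'\rangle_\psi+C\tau^2$.

Next, $\langle v_j^>\cdot\phi(h_{x_j}^<)\rangle_\psi=2\operatorname{Re}\langle v_j^>\psi,a(h^<_{x_j})\psi\rangle$, and $\|\omega^{-1/2}h_x^<\|^2+\|\omega^{-1/2}b_x^<\|^2\le C\tau$. So the expectation in $\psi$ of the two terms linear in the soft field is at least
$$-C\tau^{1/2}\langle H_f^<\rangle_\psi^{1/2}\ge-\tfrac12\langle H_f^<\rangle_\psi-C'\tau.$$
The quadratic term is nonnegative. ∎

For a real vector field $\mathsf a$, define the current $J(\mathsf a)$ by the form
$$\langle\psi,J(\mathsf a)\psi\rangle=2\operatorname{Re}\sum_jc_jq_j\langle v_j\psi,\mathsf a(x_j)\psi\rangle.$$
The next lemma replaces the energy inequality. Its proof uses local gauge transformations, as in the theory of Schrödinger operators with weak magnetic fields.

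**Lemma 3 (current bound).** *If $|\mathsf a|\le1$ and $|\nabla\mathsf a|\le s$, where $0<s\le\Lambda$, then*
$$\pm J(\mathsf a)\le Cs^{-1/2}K_s.$$

*Proof.* Take $\ell=s^{-1/2}$ and $\xi=W_z\psi$. Each connected component of $\bigcup_j\overline B(z_j,\ell)$ has diameter at most $2n\ell$. Pick a point $x_*$ in each component, and a smooth real function $u$ that equals $\mathsf a(x_*)\cdot x$ near that component. On the balls, $|\nabla u|\le1$ and $|\nabla u-\mathsf a|\le2ns^{1/2}$.

Test $H\ge E$ on $\exp\big(it\sum_jq_ju(x_j)\big)\xi$, with $t=\mp s^{1/2}$. This gives
$$\pm s^{1/2}\langle\xi,J(\nabla u)\xi\rangle\le\langle\xi,(H-E+Cs)\xi\rangle.$$
By (2.1), replacing $\nabla u$ by $\mathsf a$ on the left costs at most
$$Cs\sum_j\|v_j\xi\|\,\|\xi\|\le Cs\langle\xi,K_1\xi\rangle\le C\langle\xi,K_s\xi\rangle.$$
Now integrate in $z$. As $W_z$ is real, $\int\langle W_z\psi,J(\mathsf a)W_z\psi\rangle dz=\langle\psi,J(\mathsf a)\psi\rangle$. Lemma 1 bounds the integrated right side by $C\langle\psi,K_s\psi\rangle$. ∎

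Define
$$I(k)=\sum_j\big[2c_jq_jh_{x_j}(k)\cdot v_j+S_j\cdot b_{x_j}(k)\big],\qquad I(u)=\int\overline{u(k)}I(k)\,dk.$$
The $|k|^{-1}$ bound below extends to all our systems the bound that Hasler and Siebert [11] proved for one free charge.

**Lemma 4 (infrared bounds).** *Let $\Psi$ be an $\epsilon$-minimizer, $0<\epsilon\le\frac12$. The photons with $|k|\le2\epsilon$ have expected total energy at most $C\epsilon$. For a.e. $|k|\ge2\epsilon$,*
$$a(k)\Psi=-\sum_{m\ge0}K_{|k|}^{-m-1}I(k)(H-E)^m\Psi,\tag{2.2}$$
$$\|K_{|k|}^{-1/2}I(k)\Psi\|+\|K_{|k|}^{1/2}a(k)\Psi\|\le C|k|^{-1/2},\qquad\|a(k)\Psi\|\le C|k|^{-1}.\tag{2.3}$$
*In particular, $a(k)\Psi=0$ for $|k|>\Lambda$, and the expected number of photons with $|k|>2\epsilon$ is at most $C$.*

*Proof.* The first claim follows from Lemma 2 with $\tau=2\epsilon$, since $\langle H\rangle_{\Psi^\tau}\ge E$.

We next justify the pull-through formula. Let $u$ be bounded, with compact support in $\{k\ne0\}$. The operator $e^{it\phi(u)}$ preserves the form domain, and
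$$e^{-it\phi(u)}He^{it\phi(u)}=H+tH'+t^2H'',$$
with $H'K_1^{-1/2}$ and $H''$ bounded. If $\xi$ has compact spectral support for $H$, then $\xi$ and $H\xi$ lie in $D(\phi(u))$. Hence $e^{it\phi(u)}\xi$ and $He^{it\phi(u)}\xi$ are both differentiable at $t=0$. Since $H$ is closed, $\phi(u)\xi\in D(H)$ and the formal commutator is valid. Using $u$ and $iu$, we get
$$a(u)H\xi=Ha(u)\xi+a(\omega u)\xi+I(u)\xi.$$
Pair this with a countable core of $H$ and vary $u$. For a.e. $k$,
$$a(k)\xi=K_{|k|}^{-1}\big[a(k)(H-E)\xi-I(k)\xi\big].$$

Iterate $m$ times, starting from $\Psi$. By (2.1), the remainder $K_{|k|}^{-m}a(k)(H-E)^m\Psi$ has norm at most $C\epsilon^{-1/2}2^{-m}$ in $L^2(|k|\ge2\epsilon)$. This proves (2.2).

Apply Lemma 3 to the real and imaginary parts of $\varepsilon_\lambda(k)e^{-ik\cdot x}$, and bound the spin terms by their norm. The result is
$$\|K_{|k|}^{-1/2}I(k)K_{|k|}^{-1/2}\|\le C|k|^{-1}.$$
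Since $\|K_{|k|}^{1/2}(H-E)^m\Psi\|\le(2|k|)^{1/2}\epsilon^m$, we obtain (2.3) by summing a geometric series. ∎

## 3. The decoupling theorem

Consider two systems, with kinetic and field energies $T_1$ and $T_2$. Let $T_{12}$ be the operator $T$ for all their particles coupled to one common field. Write $n_\psi$ for the position density of a state $\psi$.

**Theorem 5.** *Let $r\ge1$, $0<\sigma\le\frac14$ and $r^2\sigma^3\le1$. Suppose that $\Omega_1\subset\{\max_j|x_j|\le r\}$. Let $\Psi$ and $\Phi$ be $\sigma^2$-minimizers of systems 1 and 2. Then there are states $\Xi_y$, $y\in\mathbb R^3$, of the combined system with the following properties.*

* *They are antisymmetric in each of the two groups of electrons.*
* *Their position density is $n_\Psi(X)\,n_\Phi(X'-(y,\dots,y))$.*
* *For every probability density $\mu\in C_c^\infty(\mathbb R^3)$,*
$$\int\mu(y)\langle T_{12}\rangle_{\Xi_y}dy\le\langle T_1\rangle_\Psi+\langle T_2\rangle_\Phi+C\big(r^2\sigma^3+\|\hat\mu\|_1\Delta\big),\tag{3.1}$$
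*where $\Delta=(r^3+\sigma^{-1})|\log\sigma|^4$.*

*Proof.* Soft and hard now refer to the threshold $\sigma$.

**Step 1: finitely many modes carry the hard photons of $\Psi$.**

Let $L$ be the least integer with $2^{-L}\le\sigma^6$. For each $s\in\{\sigma,2\sigma,4\sigma,\dots\}$ with $s<\Lambda$, put $L_s=L+\lceil12rs\rceil$. Let $\mathfrak v_s\subset\mathfrak h$ be spanned by
$$1(s<|k|\le2s)\,\chi(k)|k|^{-1/2}\varepsilon^i_\lambda(k)\,k^\beta|k|^l,\qquad i=1,2,3,\quad|\beta|\le L_s,\quad0\le l\le L.$$
Let $\Pi$ be the orthogonal projection onto $\bigoplus_s\mathfrak v_s$. Since $\dim\mathfrak v_s\le CL(L^3+r^3s^3)$,
$$\sum_ss^{-1}\dim\mathfrak v_s\le C\Delta.\tag{3.2}$$

Regard $\zeta(k)=1(|k|>\sigma)\,a(k)\Psi$ as a vector-valued element of $\mathfrak h$. We claim that, for $|x|\le r$,
$$\|\Pi^\perp h_x^>\|+\|\Pi^\perp b_x^>\|+\|\Pi^\perp\zeta\|+\|\Pi^\perp\omega\zeta\|\le C\sigma^4.\tag{3.3}$$

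On the shell $s<|k|\le2s$, the Taylor polynomial of $e^{-ik\cdot x}$ of degree $L_s-1$ has error at most
$$(2rs)^{L_s}/L_s!\le2^{-L_s}\le\sigma^6.$$
This bounds the first two terms of (3.3).

The function $z\mapsto K_z^{-m-1}$ is holomorphic on $|z-3s/2|\le s$, with norm at most $(2/s)^{m+1}$. On $[s,2s]$, its Taylor polynomial of degree $L-1$ about $3s/2$ therefore has error at most $2(2/s)^{m+1}\sigma^6$.

Make both polynomial replacements in (2.2). The resulting function of $k$ lies in the vector-valued version of $\mathfrak v_s$, and so does its product with $\omega$. It differs from $a(k)\Psi$ by at most
$$C\sum_{m\ge0}(2/s)^{m+1}s^{-1/2}\sigma^{6}\sigma^{2m}\le Cs^{-3/2}\sigma^6\le C\sigma^4.$$
This proves (3.3).

**Step 2: a gauge transformation for the soft photons.**

We use the Pauli–Fierz transformation, as in [2, 9, 14], but for soft momenta only. Let
$$G=\phi(f_X),\qquad f_X=\sum_{j\in1}q_j\,x_j\cdot h_0^<,$$
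where $j\in1$ runs over the particles of system 1. The operator $G$ commutes with all $A(x)$ and $B(x)$. Hence, for $T=T_1$ or $T=T_{12}$,
$$e^{iG}Te^{-iG}=T^>+\mathcal R.$$
Here $T^>$ is obtained from $T$ by coupling the particles of system 1 to the hard field only. With $\delta_x=h_x^<-h_0^<$, the remainder is
$$\mathcal R=\sum_{j\in1}\Big[2c_jq_jv_j^>\cdot\phi(\delta_{x_j})+c_jq_j^2\phi(\delta_{x_j})^2+S_j\cdot\phi(b^<_{x_j})\Big]+\phi(-i\omega f_X)+\|\omega^{1/2}f_X\|^2.$$

Each of the finitely many scalar functions $u_X$ that occurs as an argument of $\phi$ in $\mathcal R$ satisfies
$$|u_X(k)|\le Cr|k|^{1/2}\,1(|k|\le\sigma).\tag{3.4}$$
For a state $\xi$ of bounded energy, put $t(\xi)^2=\sum_u\|a(u_X)\xi\|^2$. As in Lemma 2,
$$t(\xi)^2\le Cr^2\sigma^3\langle H_f^<\rangle_\xi,\qquad|\langle\mathcal R\rangle_\xi|\le C\big(t(\xi)+r^2\sigma^3\big).\tag{3.5}$$

The state $\tilde\Psi=e^{iG}\Psi$ has bounded energy, because $r^2\sigma^3\le1$. By (3.5), $\langle\mathcal R+H_f^<\rangle_{\tilde\Psi}\ge-Cr^2\sigma^3$. Therefore
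$$\langle T_1^>-H_f^<\rangle_{\tilde\Psi}\le\langle T_1\rangle_\Psi+Cr^2\sigma^3.\tag{3.6}$$
Since $e^{iG}$ commutes with the hard $a(k)$, the bound (3.3) holds for $\tilde\Psi$ as well.

**Step 3: the trial state.**

Let $\Phi_y$ be the translate of $\Phi$ by $y$, photons included, and let $\Theta_y=\tilde\Psi\otimes\Phi_y$. This vector involves two Fock spaces, with annihilation operators $a_1$ and $a_2$. Each of them factorizes as $\mathcal F(\Pi\mathfrak h)\otimes\mathcal F(\Pi^\perp\mathfrak h)$.

We declare $\mathcal F_1(\Pi\mathfrak h)\otimes\mathcal F_2(\Pi^\perp\mathfrak h)\cong\mathcal F$ to be the physical Fock space, and regard the other two factors as auxiliary. The physical annihilation operators are then
$$a(u)=a_1(\Pi u)+a_2(\Pi^\perp u).$$
By Lemma 4, $\langle\mathcal N_1^>+\mathcal N_2^>\rangle_{\Theta_y}\le C$, so $\Theta_y$ has bounded physical energy.

Set $\Xi_y=e^{-iG}\Theta_y$, with $G$ built from the physical field. This state has the stated density and symmetry, and
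$$\langle T_{12}\rangle_{\Xi_y}=\langle T_{12}^>+\mathcal R\rangle_{\Theta_y}.$$

**Step 4: the errors.**

Call a function of $y$ *negligible* if its $\mu$-average is $O(r^2\sigma^3+\|\hat\mu\|_1\Delta)$. Since $\|\mu\|_\infty\le C\|\hat\mu\|_1$, a function with $L^1$ norm $O(\Delta)$ is negligible.

Conjugation by the translation multiplies both $a(k)$ and $I(k)$ by $e^{-ik\cdot y}$. We shall repeatedly use Plancherel's inequality for vector-valued functions,
$$\int\Big\|\int e^{-ik\cdot y}F(k)\,dk\Big\|^2dy\le C\int\|F(k)\|^2dk.\tag{3.7}$$
Below, $\mathsf e$ runs over orthonormal bases of the spaces $\mathfrak v_s$, and $s$ is the scale of $\mathsf e$. The operators $I$ and $K_s$ now belong to system 2.

*(a) The term $\mathcal R$.* Lemma 4 gives $\langle H_f^<\rangle_\Phi\le C\sigma^2$. The physical soft field is that of $\Phi_y$, so (3.4) and (3.7) give
$$\int t(\Theta_y)^2dy\le Cr^2\langle H_f^<\rangle_\Phi\le Cr^2\sigma^2.$$
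Now $t\le r^2\sigma^3+t^2/(r^2\sigma^3)$, and the last term has $L^1$ norm at most $C/\sigma$. By (3.5), $\langle\mathcal R\rangle_{\Theta_y}$ is negligible.

*(b) The particles of system 1.* The physical hard vector potential is
$$\phi_1(h_x^>)+(\phi_2-\phi_1)(\Pi^\perp h_x^>),$$
and similarly for $B$. By (3.3) and the photon number bound, the kinetic and spin terms of these particles differ from their values in $\langle T_1^>\rangle_{\tilde\Psi}$ by $O(\sigma^4)$.

*(c) The field energy.* Put $\zeta_1(k)=1(|k|>\sigma)a_1(k)\Theta_y$ and $\zeta_2(k)=a_2(k)\Theta_y$. Then
$$\langle H_f\rangle_{\Theta_y}=\|\omega^{1/2}(\Pi\zeta_1+\Pi^\perp\zeta_2)\|^2.$$
By (3.3), $\|\omega^{1/2}\Pi\zeta_1\|^2=\langle H_f^>\rangle_{\tilde\Psi}+O(\sigma^4)$. The cross term $2\operatorname{Re}\langle\Pi^\perp\omega\Pi\zeta_1,\zeta_2^>\rangle$ is $O(\sigma^4)$ for the same reason.

Finally, $\Pi^\perp\omega\Pi^\perp-\omega=\Pi\omega\Pi-\Pi\omega-\omega\Pi$, so
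$$\Big|\|\omega^{1/2}\Pi^\perp\zeta_2\|^2-\langle H_f\rangle_\Phi\Big|\le2\sum_{\mathsf e}\Big(s\|a(\mathsf e)\Phi_y\|^2+\|a(\mathsf e)\Phi_y\|\,\|a(\omega\mathsf e)\Phi_y\|\Big).$$
By (2.3) and (3.7), each summand has $L^1$ norm at most $C/s$. By (3.2), the sum is negligible.

*(d) The particles of system 2.* Put $a_-=a_1-a_2$ and $\phi_-=\phi_1-\phi_2$, and let $v_j=p_j+q_j\phi_2(h_{x_j})$. The physical velocity is $v_j+q_j\phi_-(\Pi h_{x_j})$, and the magnetic field changes by $\phi_-(\Pi b_{x_j})$. Since $\Pi h_x$ is divergence free in $x$,
$$\sum_i\big[a_-(\Pi h^i_{x_j}),v_j^i\big]=-q_j\|\Pi h_{x_j}\|^2.$$
Expand the squares and drop the resulting nonpositive commutator term. The kinetic and spin terms then exceed their values in $\Phi$ by at most
$$\sum_{j\in2}c_jq_j^2\|\phi_-(\Pi h_{x_j})\Theta_y\|^2+2\operatorname{Re}\sum_{\mathsf e}\big\langle I(\mathsf e)\Theta_y,(a_1(\mathsf e)-a_2(\mathsf e))\Theta_y\big\rangle.\tag{3.8}$$

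The first sum is at most $C\sum_j\langle\|\Pi h_{x_j}\|^2(\mathcal N_1^>+\mathcal N_2^>+1)\rangle_{\Theta_y}$. Its integral over $y$ is therefore at most
$$C\int\|\Pi h_x\|^2dx=C\sum_{\mathsf e}\int|\langle\mathsf e,h_x\rangle|^2dx\le C\sum_{\mathsf e}s^{-1}\le C\Delta.$$

In the terms containing $a_2$, we insert $K_s^{-1/2}K_s^{1/2}$:
$$|\langle I(\mathsf e)\Phi_y,a(\mathsf e)\Phi_y\rangle|\le\Big\|\int e^{-ik\cdot y}\,\overline{\mathsf e(k)}K_s^{-1/2}I(k)\Phi\,dk\Big\|\;\Big\|\int e^{-ik\cdot y}\,\overline{\mathsf e(k)}K_s^{1/2}a(k)\Phi\,dk\Big\|.$$
On the shell, $K_s\le K_{|k|}\le2K_s$. By (2.3) and (3.7), this product has $L^1$ norm at most $C/s$. These terms are therefore negligible in total.

For the terms containing $a_1$, define on the hard momenta
$$\iota(k)=\langle\Phi,I(k)\Phi\rangle,\qquad w(k)=\langle\Psi,a(k)\Psi\rangle.$$
These terms add up to $2\operatorname{Re}\langle e^{-ik\cdot y}\iota,\Pi w\rangle_{\mathfrak h}$. By (2.3),
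$$|\iota(k)|\le\|K_{|k|}^{1/2}\Phi\|\,\|K_{|k|}^{-1/2}I(k)\Phi\|\le C,\qquad|w(k)|\le C/\sigma.$$
By (3.3), replacing $\Pi w$ by $w$ costs $O(\sigma^4)$. After this replacement, the $\mu$-average is at most $C\|\hat\mu\|_1/\sigma$ in absolute value. Thus (3.8) is negligible.

Together, (a)–(d) show that $\langle T_{12}\rangle_{\Xi_y}$ is at most $\langle T_1^>-H_f^<\rangle_{\tilde\Psi}+\langle T_2\rangle_\Phi$ plus a negligible function. Now (3.6) gives (3.1). ∎

In our applications, the electrons of $\Phi_y$ stay away from the ball $|x|\le r$ for all $y\in\operatorname{supp}\mu$. The copies of $\Xi_y$ for different assignments of the electrons to the two groups then have disjoint supports. Full antisymmetrization therefore does not change the energy, and so $E(N)\le\langle H(N)\rangle_{\Xi_y}$.

We always take $\mu$ to be a fixed bump function rescaled to a ball $|y|\le R'$. Then $\|\hat\mu\|_1=CR'^{-3}$.

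## 4. Consequences of binding

In this section $H=H(N)$ and $E=E(N)$, in either model. Put $\varrho(X)=\max_j|x_j-x_0|$, where $x_0=0$ for fixed nuclei.

For fixed nuclei, the next lemma is in [8, 9], and it uses the photon localization of [5]. We include a proof to cover the present generality.

**Lemma 6.** *If (1.1) holds, there are $\gamma,L_0>0$ such that $\langle H\rangle_\psi\ge E+\gamma$ for all states $\psi$ supported in $\{\varrho\ge L_0\}$.*

*Proof.* Let $\psi$ be supported in $\{\varrho\ge L\}$, with $\langle H\rangle_\psi\le\Sigma(N)$. Fix $\tau\le1\le\ell$, and consider $\xi=W_z\psi^\tau$. For fixed nuclei set $z_0=0$.

If $\xi\neq0$, then $\max_j|z_j-z_0|\ge L-2\ell$. Put $w=(L-2\ell)/N$. By the pigeonhole principle, there is $t\ge0$ such that no $|z_j-z_0|$ lies in $(t,t+w)$ and at least one is $\ge t+w$. For large $L$ this splits the particles into an inner cluster with $M<N$ electrons and an outer cluster. The support of $\xi$ splits into disjoint pieces, labelled by the set of inner electrons. The Coulomb interaction between the two clusters, fixed nuclei included, is $O(1/w)$.

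Choose smooth functions $j_1,j_2$ of the photon position $i\nabla_k$, with $j_1^2+j_2^2=1$ and $|\nabla j_i|\le C/w$. Require $j_1=1$ on $B(z_0,t+w/3)$ and $j_2=1$ outside $B(z_0,t+2w/3)$. The map $u\mapsto j_1u\oplus j_2u$ induces an isometry $\check\Gamma:\mathcal F\to\mathcal F\otimes\mathcal F$ with
$$\check\Gamma\phi(u)=\big(\phi_1(j_1u)+\phi_2(j_2u)\big)\check\Gamma.$$
Calderón's estimate [4], $\|[\sqrt{-\Delta},j]\|\le C\|\nabla j\|_\infty$, gives
$$\check\Gamma^*(H_f\otimes1+1\otimes H_f)\check\Gamma=d\Gamma(j_1\omega j_1+j_2\omega j_2)\le H_f+C\mathcal N/w.$$

In photon position space, $h_x$ is the translate by $x$ of a fixed $L^2$ function. For an inner particle, therefore, $\|(1-j_1)h_x\|+\|j_2h_x\|\to0$ uniformly as $L\to\infty$. The same holds for $b_x$, and for outer particles with $j_1$ and $j_2$ interchanged.

On each piece, apply $H(M)\otimes1+1\otimes H^0(N-M)\ge\Sigma(N)$ to $\check\Gamma\xi$. This gives
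$$\langle\xi,H\xi\rangle\ge\Sigma(N)\|\xi\|^2-o(1)\Big\langle\xi,\Big(\sum_jp_j^2+\mathcal N+1\Big)\xi\Big\rangle,$$
uniformly in $z$. Integrate in $z$, and use $\langle\mathcal N\rangle_{\psi^\tau}\le C/\tau$ together with Lemmas 1 and 2. As $L\to\infty$,
$$\langle H\rangle_\psi\ge\Sigma(N)-C\tau-C\ell^{-2}-o(1).$$
Taking $\tau$ small and $\ell$ large proves the lemma. ∎

**Corollary 7.** *Suppose that (1.1) holds or that $N=0$.*

*(a) If $\langle H\rangle_\psi\le E+\epsilon$, then $\|1(\varrho\ge L)\psi\|^2\le C(\epsilon+L^{-2})$.*

*(b) For large $r$, the Dirichlet ground state energy on $\{\max_j|x_j|<r\}$ is at most $E+Cr^{-2}$.*

*(c) For fixed nuclei, there is $\beta>0$ such that $\|e^{\beta\varrho}\Psi_0\|\le C$ for every normalized ground state $\Psi_0$.*

*Proof.* Take smooth functions $\theta_1,\theta_2$ of $\varrho/L$ with $\theta_1^2+\theta_2^2=1$, such that $\theta_1=1$ for $\varrho\le L/2$ and $\theta_2=1$ for $\varrho\ge L$. For $L\ge2L_0$, the IMS formula gives
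$$\langle\theta_1\psi,(H-E)\theta_1\psi\rangle+\gamma\|\theta_2\psi\|^2\le\epsilon+CL^{-2}.$$
This proves (a). With $L=r/3$ and $\epsilon=r^{-2}$, it also proves (b) for fixed nuclei. For a dynamical nucleus, localize $x_0$ in addition, using the functions $\eta(x_0-z)$ of Lemma 1 with $\ell=r/3$. Then choose a good $z$ and translate it to the origin.

For (c), take $L=2L_0$ and $F=\theta_2e^{\beta\min(\varrho,m)}$. Then
$$\gamma\|F\Psi_0\|^2\le\langle F\Psi_0,(H-E)F\Psi_0\rangle=\big\||\nabla F|\Psi_0\big\|^2\le2\beta^2\|F\Psi_0\|^2+C.$$
Choose $2\beta^2<\gamma$ and let $m\to\infty$. ∎

**Proposition 8.** *Suppose that (1.1) holds or that $N=0$. For fixed nuclei, $H$ has a ground state. For a dynamical nucleus, $\mathcal E$ attains its minimum $E$, and $H_{P_*}$ has a ground state at every minimizer $P_*$.*

*Proof.* As in [9, 11], we derive compactness from infrared bounds. We treat the dynamical nucleus. For fixed nuclei, put $x_0=0$, $\mathcal K=\mathcal H$ and $H_{P_*}=H$, and omit all statements about total momentum.

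*The minimum.* The form domain of $H_P$ does not depend on $P$. The bounds leading to (2.1) hold in every fiber, and $|P_f|\le H_f$. With $C_1$ large, this gives
$$|P|\le C(H_P+C_1),\qquad\pm(H_{P'}-H_P)\le C|P'-P|(H_P+C_1)\quad\text{for }|P'-P|\le1.\tag{4.1}$$
So $\mathcal E$ is continuous and tends to infinity, and its minimum is $E$.

*A minimizing family.* Let $P_*$ be a minimizer. By continuity, for each small $\epsilon$ there is an $\epsilon$-minimizer $\Psi$ of $H$ in the range of $1(|P_{\rm tot}-P_*|\le\epsilon)$. Let $\Psi'=\Psi^{2\epsilon}$ be the state with the soft photons removed. Lemmas 2 and 4, and $|P_f^<|\le H_f^<$, give
$$\langle H\rangle_{\Psi'}\le E+C\epsilon,\qquad\langle|P_{\rm tot}-P_*|\rangle_{\Psi'}\le C\epsilon,\qquad\langle\mathcal N\rangle_{\Psi'}\le C.$$
Put $\Psi''=1(|P_{\rm tot}-P_*|\le\sqrt\epsilon)\Psi'$. This projection commutes with $H$. By (4.1), as $\epsilon\to0$,
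$$\|\Psi''-\Psi'\|\to0,\qquad\langle\Psi'',(1\otimes H_{P_*}-E)\Psi''\rangle\to0.\tag{4.2}$$

*Compactness.* We construct a finite-rank projection $\Pi_0$ on $\mathcal K$ such that
$$\liminf_{\epsilon\to0}\|(1\otimes\Pi_0)\Psi'\|^2\ge\tfrac12.\tag{4.3}$$
By Corollary 7(a), the kinetic energy bound and Rellich's theorem, there is a finite-rank projection $\Pi_{\rm el}$ on the particle factor of $\mathcal K$ with $\limsup\langle1-\Pi_{\rm el}\rangle_{\Psi'}\le\frac16$.

The annihilation operators of $\mathcal K$ are $\tilde a(k)=e^{ik\cdot x_0}a(k)$. For small fixed $s>0$, (2.3) gives
$$\int_{|k|<s}\|\tilde a(k)\Psi'\|^2dk\le Cs.$$
On $s\le|k|\le\Lambda$, the operator $\tilde a(k)$ acts on $\Psi'$ as it does on $\Psi$, once $2\epsilon<s$. There (2.2) gives
$$\tilde a(k)\Psi=-\frac{\sqrt\alpha}{2\pi}\frac{\chi(k)}{|k|^{1/2}}\,\varepsilon_\lambda(k)\cdot\sum_jM_j(k)e^{-ik\cdot(x_j-x_0)}\Psi+O_s(\epsilon),$$
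where
$$M_j(k)=e^{ik\cdot x_0}K_{|k|}^{-1}\big(2c_jq_jv_j+ik\wedge S_j\big)e^{-ik\cdot x_0}.$$
Conjugation by $e^{ik\cdot x_0}$ only replaces $p_0$ by $p_0-k$. By (2.1) and the resolvent identity, the operators $M_j(k)$ are therefore bounded and norm continuous in $k\neq0$. Corollary 7(a) also gives
$$\big\|(e^{-ik\cdot(x_j-x_0)}-e^{-ik'\cdot(x_j-x_0)})\Psi\big\|\le L|k-k'|+C(\epsilon+L^{-2})^{1/2}.$$

Partition $\{s\le|k|\le\Lambda\}$ into finitely many small cells. Let $\Pi_1$ project onto the span of the functions $1_{\rm cell}\,\chi|k|^{-1/2}\varepsilon_\lambda^i$. By the preceding estimates, choosing first $s$ and then the cells small enough gives
$$\limsup_{\epsilon\to0}\langle d\Gamma(1-\Pi_1)\rangle_{\Psi'}\le\tfrac16,$$
where $d\Gamma$ refers to the Fock factor of $\mathcal K$. Moreover,
$$1-\Gamma(\Pi_1)1(\mathcal N\le m)\le d\Gamma(1-\Pi_1)+\mathcal N/m.$$
So for large $m$, the projection $\Pi_0=\Pi_{\rm el}\otimes\Gamma(\Pi_1)1(\mathcal N\le m)$ satisfies (4.3).

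*Conclusion.* By (4.2) and (4.3), $\|\Pi_0\,1(H_{P_*}\le E+\delta)\|^2\ge\frac12$ for every $\delta>0$. Since $\Pi_0$ has finite rank, we may let $\delta\downarrow0$. Thus $1(H_{P_*}=E)\neq0$. ∎

## 5. Binding for $N<Z+1$

**Proposition 9.** *In either model, let $0\le M<N$ and $M<Z$. Suppose that $M=0$ or $E(M)<\Sigma(M)$. Then*
$$E(N)<E(M)+E^0(N-M).$$

*Proof.* Let $n=N-M$. Take $R$ large, and put
$$r=R^{3/5},\qquad\sigma=R^{-1},\qquad R'=R.$$

System 1 is $H(M)$ on $\{\max_j|x_j|<r\}$. By Corollary 7(b), a $\sigma^2$-minimizer $\Psi$ has energy at most $E(M)+Cr^{-2}$.

By Lemma 1, there are points $z_1,\dots,z_n$ such that the Dirichlet energy of $H^0(n)$ on $\bigcup_\pi\prod_jB(z_{\pi j},R)$ is at most $E^0(n)+CR^{-2}$. Translate them so that a point $z_j$ with least first coordinate is $(4R,0,0)$. This defines system 2. Let $\Phi$ be a $\sigma^2$-minimizer of it.

For $|y|\le R$, all electrons of $\Phi_y$ lie in $|x|\ge2R$, and at least one lies in $|x|\le6R$. An outer electron at $x$ feels the potential
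$$-\alpha\,\frac{Z-M+O(r/R)}{|x|}$$
from the nuclei and the inner electrons. For large $R$, the total interaction between the two clusters is therefore at most $-\alpha(Z-M)/(7R)$. Theorem 5 now gives
$$E(N)\le E(M)+E^0(n)-\frac{\alpha(Z-M)}{7R}+CR^{-6/5}\log^4R.$$
Taking $R$ large proves the claim. ∎

**Proof of Theorems A(i) and B.** If $N<Z+1$, then every $M<N$ satisfies $M<Z$. Proposition 9 gives (1.1) by induction on $N$. Proposition 8 gives the ground states. ∎

## 6. Binding for $N=Z+1$

We first show that the field reduces the energy needed to confine an electron on large scales. The proof combines the translation average of [9, Theorem 3.1] with a coherent displacement of the field. Related ideas are used for enhanced binding in [12] and for the effective mass in [7].

**Lemma 10.** *There is $\kappa=\kappa(\alpha,g,\chi)\in(0,1]$, with $\kappa<1$ unless $\chi=0$ a.e., with the following property. Let $O\subset\mathbb R^3$ be open, and let $U$ be a bounded real function on $O$. Suppose that*
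$$\kappa\int|\nabla f|^2+\int Uf^2<0\qquad\text{for some real }f\in C_c^\infty(O).$$
*Then there is $c>0$ such that, for large $R$, the Dirichlet ground state energy of $H^0(1)+R^{-2}U(x/R)$ on $RO$ is at most $E^0(1)-cR^{-2}$.*

*Proof.* Let $Q=H^0(1)-E^0(1)$. Put
$$f_R=R^{-3/2}f(\cdot/R),\qquad U_R=R^{-2}\big(U(\cdot/R)+c\big),$$
with $c>0$ to be fixed below. Suppose that $Q+U_R\ge0$ on vectors supported in $RO$. We derive a contradiction for large $R$.

Since $\chi$ is radial, $\langle h_x^i,h_x^j\rangle=\nu\delta_{ij}$, and $\nu>0$ unless $\chi=0$ a.e. Let $\tilde A(x)=\phi(ih_x)$. For a real parameter $\vartheta$, define
$$F=f_R(x)+\vartheta\,\nabla f_R(x)\cdot\tilde A(x).$$
All components of $\tilde A$ and their derivatives commute with each other, and $[A_i(x),\tilde A_j(x)]=2i\nu\delta_{ij}$. Hence $e^{-itF}ve^{itF}=v+tY$, where
$$Y_i=(1-2\vartheta\nu)\partial_if_R+\vartheta\sum_j\big(\partial_jf_R\,\partial_i\tilde A_j+\partial_i\partial_jf_R\,\tilde A_j\big).$$
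As a form, $e^{-itF}Qe^{itF}$ is thus a quadratic polynomial in $t$. Its $t^2$ coefficient is
$$Q''=Y^2+\vartheta^2\|\omega^{1/2}\nabla f_R\cdot h_x\|^2.$$

Let $\Phi$ be an $R^{-3}$-minimizer of $H^0(1)$. The vectors $\xi_\pm=(e^{\pm itF}-1)\Phi$ are supported in $RO$, and
$$\sum_\pm\langle\xi_\pm,Q\xi_\pm\rangle=2t^2\langle Q''\rangle_\Phi+4\operatorname{Re}\langle(1-\cos tF)\Phi,Q\Phi\rangle.$$
Both $\Phi$ and $Q\Phi$ lie in $D(F)$. Add the $U_R$ terms, divide by $2t^2$, and let $t\to0$. We obtain
$$0\le\langle Q''\rangle_\Phi+\operatorname{Re}\langle F\Phi,FQ\Phi\rangle+\langle F\Phi,U_RF\Phi\rangle.\tag{6.1}$$

The operator $Q$ is invariant under translations and rotations, acting jointly on position, spin and photons. So (6.1) holds for all translates and rotations of $\Phi$. Integrate it over translations and average it over rotations. This replaces each coefficient function of $x$ by its integral, and each field expectation by its rotational average. The three terms contribute as follows.

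* The middle term is $O(R^{-3})$, because $\|(H_f+1)^{1/2}Q\Phi\|\le CR^{-3}$.
* The last term is $R^{-2}\int(U+c)f^2+O(R^{-3})$.
* In the first term, all contributions containing second derivatives of $f_R$ are $O(R^{-3})$. The remaining term linear in $\partial_i\tilde A_j$ vanishes, because the rotational average of $\langle\partial_i\tilde A_j(x)\rangle_\Phi$ is $\frac13\delta_{ij}\langle\operatorname{div}\tilde A(x)\rangle_\Phi=0$.

By (2.1), the other field expectations are bounded in terms of $\alpha,g,\chi$. So there is a constant $C_0=C_0(\alpha,g,\chi)>0$, independent of $f$ and $\vartheta$, such that
$$0\le\big[(1-2\vartheta\nu)^2+C_0\vartheta^2\big]\int|\nabla f|^2+\int(U+c)f^2+O(R^{-1}).$$
Choose $\vartheta$ to minimize the bracket, and define $\kappa$ to be the minimum:
$$\kappa=\frac{C_0}{C_0+4\nu^2}.$$
For $c$ small and $R$ large, the inequality contradicts the hypothesis on $f$. ∎

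**Proof of Theorem A(ii).** Part (i) and Proposition 9 cover all terms of (1.1) with $M\le Z-1$. It remains to prove that
$$E(Z+1)<E(Z)+E^0(1).$$
Take $R$ large, and put
$$r=\log^2R,\qquad\sigma=R^{-3/4},\qquad R'=R/\log R.$$
The error in (3.1) is then $O(R^{-9/4}\log^7R)$.

*System 1* is $H(Z)$ on $\{\max_j|x_j|<r\}$. Its ground state energy is at least $E(Z)$. Cut off $\Psi_0$ smoothly between $\varrho=r/4$ and $\varrho=r/2$, and normalize. By Corollary 7(c), this changes the vector and its energy by $O(R^{-m})$, for every $m$.

Next, project onto the lowest spectral interval of length $\sigma^2$ of system 1, and normalize again. This does not raise the energy. By Markov's inequality, it changes the vector by $O(R^{-m})$ for every $m$. We obtain a $\sigma^2$-minimizer $\Psi$ with energy $E(Z)+O(R^{-3})$ and dipole moment $d+O(R^{-3})$.

*System 2* is one electron in the potential $U(x)=-\alpha\,d\cdot x/|x|^3$. Since $\alpha|d|>\kappa D_c$, the hypothesis of Lemma 10 holds on some annulus $O=\{\rho_1<|x|<\rho_2\}$ with $\rho_1>0$. Note that $R^{-2}U(x/R)=U(x)$. Let $\Phi$ be an $R^{-3}$-minimizer of $H^0(1)+U$ on $RO$. It is also a $\sigma^2$-minimizer, and
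$$\langle H^0(1)+U\rangle_\Phi\le E^0(1)-cR^{-2}+R^{-3}.$$

Let $x\in RO$ and $|y|\le R'$. The molecule is neutral, so Taylor's formula shows that its Coulomb interaction with an electron at $x+y$, averaged over $n_\Psi$, is
$$U(x+y)+O(r^2R^{-3})=U(x)+O(R^{-2}/\log R).$$
Theorem 5 therefore gives
$$E(Z+1)\le E(Z)+E^0(1)-cR^{-2}+O(R^{-2}/\log R).$$
For large $R$ this proves (1.1). Proposition 8 gives the ground state. ∎

**Example.** The hypothesis of Theorem A(ii) can be satisfied for every $\alpha,g,\chi$. Take two nuclei with $Z_1>Z_2>0$, $Z_1+Z_2=1$ and $R_1=0$. Let $e(z)$ be the one-electron energy for a single nucleus of charge $z$.

Using the ground state for $Z_2$ as a trial state shows that $e(Z_1)<e(Z_2)$. Also $E(1)\le e(Z_1)$, while $H(1)\ge e(Z_2)-\alpha Z_1/L_0$ on states supported in $|x|\ge L_0$. So the conclusion of Lemma 6, and hence Corollary 7(c), holds uniformly in $R_2$. It follows that $d=Z_2R_2+O(1)$, and $\alpha|d|>\kappa D_c$ for large $|R_2|$.
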